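\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\no}{\noindent}

\begin{document}

\title{The Intrinsic Geometry of Extremal Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed Riemannian manifold is isometric to the only proper extremal subset of an Alexandrov sphere with curvature $\ge 1$. The sphere is a convex hypersurface. Within this class we find the exact normal angle, $\arccos\frac13$, at which such manifolds stop inheriting the lower curvature bound, and the order of the dimension needed to realize them.
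\end{abstract}

\maketitle

The boundary of an Alexandrov space is the first example of an \emph{extremal subset}. When Perelman and Petrunin introduced these sets, they asked whether the primitive ones have curvature bounded below in their intrinsic metric \cite[6.1]{PP}.

In codimension one this leads to the boundary conjecture. It was proved for convex sets in Riemannian manifolds in \cite{AKP} and for leaf spaces in \cite{GMP}, and a proof in general has just been given by Lebedeva \cite{Le}. In codimension three there is a counterexample, due to Petrunin \cite{Pe1}. He conjectured a positive answer in codimension two \cite[9.1.2]{Pe2}, where Fujioka later found an example with branching geodesics \cite{Fu2}.

Here we ask how much of the curvature of the ambient space is felt by an extremal subset, and what decides it. We work with \emph{convex hypersurfaces} $X^n$ in the unit sphere $\Sph^{n+1}$. These are Alexandrov spaces with $\curv X\ge1$, homeomorphic to $\Sph^n$. At a point $p$ where $E\subset X$ has a tangent plane, the diameter $\theta_p$ of the space of directions of $X$ normal to $E$ will be called the \emph{normal angle}. Extremal subsets have normal angles at most $\pi/2$.

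All Riemannian manifolds below are smooth, connected and of positive dimension.

\begin{main}
Let $M$ be any closed Riemannian manifold and let $\beta>\arccos\frac13$. There is a convex hypersurface $X$ in a unit sphere with an extremal subset $E$ that is intrinsically isometric to $M$ and has all normal angles at most $\beta$.

Moreover, $E$ is a smooth submanifold of the sphere, $X$ is smooth away from $E$, and $E$ is the only nonempty proper extremal subset of $X$.
\end{main}

No rescaling of $M$ is involved. Thus a minimal extremal subset of a positively curved space can be a hyperbolic manifold, a flat torus, or a circle of any length. The angle in Theorem A cannot be lowered, and codimension two is excluded.

\begin{main}
Let $E$ be a proper extremal subset of a convex hypersurface $X^n\subset\Sph^{n+1}$, intrinsically isometric to a closed Riemannian manifold $M^m$, $m\ge2$. Assume that either
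\begin{enumerate}
\item $\theta_p\le\arccos\frac13$ for almost every $p\in E$, or
\item $m=n-2$.
\end{enumerate}
Then $M$ has sectional curvature $\ge1$.
\end{main}

The inclusion of $E$ is not assumed to be smooth. Together, the two theorems say that a closed manifold with some curvature below $1$ is a proper extremal subset of a convex hypersurface, with normal angles at most $\beta$, if and only if $\beta>\arccos\frac13$. Remark \ref{veronese} shows that Theorem B already fails in codimension three, at angles arbitrarily close to this value.

The boundary of an $n$-dimensional Alexandrov space with $\curv\ge1$ has volume at most $\vol\Sph^{n-1}$ \cite[3.3.5]{Pe2}; the equality case is the lens theorem, proved for leaf spaces in \cite{GMP}. For other extremal subsets, Fujioka \cite{Fu1} proved a bound depending only on $n$. Our last result shows that such a bound must be at least exponential in $n$, and that this is the true order in our setting. Write $\lambda M$ for $M$ with distances multiplied by $\lambda>0$.

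\begin{main}
If a closed Riemannian manifold $M^m$ is intrinsically isometric to a proper extremal subset of a convex hypersurface $X^n\subset\Sph^{n+1}$, then
\[
\vol M\le 4^{\,n+1-m}\vol\Sph^m .
\]
Conversely, Theorem A holds for $\lambda M$ with $n\le C(M,\beta)\log(2+\lambda)$. In particular, the least dimension in which $\lambda M$ occurs has order $\log\lambda$ as $\lambda\to\infty$.
\end{main}

Theorem B and the volume bound are proved only for convex hypersurfaces and intrinsically Riemannian subsets. We do not settle whether a codimension two extremal submanifold of a general Alexandrov space inherits the curvature bound.

\smallskip
$\bullet$ Construction: Embed $M$ in Euclidean space by Nash's theorem, and wrap that space around a flat torus whose frequencies are sampled from a Gaussian. Put the torus in a small sphere, take the convex hull of the image of $M$, and thicken it slightly away from $M$.
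\smallskip

The idea of following a Nash embedding by a flat torus with nearly isotropic fourth moments is due to Gromov \cite{Gr}, who used it to produce immersions with small normal curvature; see also \cite{Pe3}. Sampling Gaussian frequencies is the method of random Fourier features of Rahimi and Recht \cite{RR}. What we need in addition is control of all chords of the image, and not only of its second fundamental form.

Background on Alexandrov spaces and extremal subsets can be found in \cite{BGP}, \cite{PP} and \cite{Pe2}. The result of \cite{Le} is not used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A closed subset $E$ of an Alexandrov space $X$ is \emph{extremal} if, for every $q\in X\setminus E$, each local minimum $p$ of $\dist_q|_E$ is a critical point of $\dist_q$. That is, every direction at $p$ makes an angle at most $\pi/2$ with some minimal geodesic from $p$ to $q$. We use the following facts from \cite{PP} and \cite{Pe2}.

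\smallskip
$\bullet$ The tangent cone of $E$ at $p$ is extremal in $T_pX$, and a proper extremal subset has smaller dimension than $X$.

$\bullet$ The intrinsic metric of $E$ is locally bi-Lipschitz to the ambient one.

$\bullet$ (Generalized Liberman lemma) Intrinsic geodesics of $E$ are quasigeodesics in $X$. In particular, $1$-concave functions on $X$ are $1$-concave along them.
\smallskip

A convex hypersurface is the boundary $X=\partial K$, with its length metric, of a compact convex set $K\subset\Sph^{n+1}$ that has interior points and lies in an open hemisphere. Here $n\ge2$. By \cite{AKP} and \cite[Theorem 1.2]{Pe1},

\smallskip
$\bullet$ $\curv X\ge1$, and $T_pX$ is the boundary of the convex cone $T_pK$ with its length metric.
\smallskip

\no Curves in $X$ have the same length in $X$ as in the sphere, so the intrinsic metric of a subset $E\subset X$ can be computed in either.

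We say that $E$ has \emph{tangent plane} $L$ at $p$ if its rescalings at $p$ converge to a linear subspace $L\subset T_p\Sph^{n+1}$, of dimension $m<n$. Then $L\subset T_pK$, and convexity gives orthogonal splittings
\[
T_pK=L\times C_p,\qquad T_pX=L\times\partial C_p .
\]
The \emph{normal cone} $C_p$ is a closed convex cone with interior points in the space $L^\perp$, which has dimension $n+1-m$. The normal angle $\theta_p$ is the largest angle between two rays of $\partial C_p$, measured in the length metric of $\partial C_p$.

\begin{lem}\label{angle}
Let $X$ be a convex hypersurface.
\begin{enumerate}
\item If $E\subset X$ is extremal and has a tangent plane at $p$, then $\theta_p\le\pi/2$. Moreover, $C_p$ contains no line, and any two of its rays make a Euclidean angle at most $\theta_p$.
\item If $E\subset X$ is a closed smooth submanifold of the sphere with $\theta_p\le\pi/2$ for all $p\in E$, then $E$ is extremal in $X$.
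\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $L$ is extremal in $L\times\partial C_p$, and the apex is its closest point to any $v\in\partial C_p\setminus\{0\}$. So all directions are within $\pi/2$ of that of $v$, and $\theta_p\le\pi/2$. A line in $C_p$ would lie in $\partial C_p$ and force $\theta_p=\pi$. Hence any two unit vectors of $C_p$ lie on an arc of length less than $\pi$ with endpoints in $\partial C_p$. This arc has length at most $\theta_p$.

(2) Let $p$ be a local minimum of $\dist_q|_E$, and let $\eta$ be the direction of a minimal geodesic from $p$ to $q$. By the first variation formula, $\eta$ makes an angle at least $\pi/2$ with every direction in $L=T_pE$. Thus $\eta\in\partial C_p$. Since $\theta_p\le\pi/2$, every direction of $L\times\partial C_p$ is within $\pi/2$ of $\eta$.
\end{proof}

Next we show that an intrinsically smooth extremal subset has a second fundamental form almost everywhere.

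\begin{lem}\label{good}
Let $\iota:M\to E$ be an isometry from a closed Riemannian manifold onto a proper extremal subset of $X=\partial K$ with its intrinsic metric. At almost every $x_0\in M$, the differential of $\iota:M\to\R^{n+2}$ is a linear isometry onto a tangent plane of $E$. Moreover, in normal coordinates at $x_0$,
\[
d\iota_x=d\iota_0+B(x,\cdot)+o(|x|)
\]
at the points $x$ where $\iota$ is differentiable, for a symmetric bilinear map $B$.
\end{lem}

\begin{proof}
The map $\iota$ is Lipschitz, is a homeomorphism onto $E$, and preserves lengths. The first claim therefore follows from the theorems of Rademacher and Fubini.

For $q\in K$ consider $-\ip{\cdot}{q}=-\cos\dist_q$. The Liberman lemma for $X\subset K$ shows that this function is $1$-concave on $X$. The same lemma for $E\subset X$ shows that $-\ip{\iota}{q}$ is $1$-concave on $M$. As $K$ spans $\R^{n+2}$, the components of $\iota$ are linear combinations of semiconcave functions. Now apply Alexandrov's second differentiability theorem, in the form \cite[Theorem 14.1]{Vi}.
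\end{proof}

We call these points of $M$, and their images in $E$, \emph{good}. Finally, recall Crofton's formula:

\smallskip
$\bullet$ A random great circle in $\Sph^2$ meets a geodesic arc of length $\ell<\pi$ with probability $\ell/\pi$, and a convex disc of perimeter $\ell$ in an open hemisphere with probability $\ell/2\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realization above the critical angle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $H$ be a Euclidean space, $Z$ a closed submanifold of its unit sphere, and $0<\alpha<\pi/2$. Put
\[
E=Z_\alpha=\{(\cos\alpha,\ \sin\alpha\cdot z): z\in Z\},
\]
a submanifold of the unit sphere in $\R\oplus H$. For $p\in E$ let $\Pi_p$ be the orthogonal projection onto $(\R p\oplus T_pE)^\perp$. We call $E$ \emph{$\beta$-acute}, for $\beta<\pi/2$, if
\begin{equation}\label{acute}
\ip{\Pi_pq}{\Pi_pq'}\ge\cos\beta\,|\Pi_pq|\,|\Pi_pq'|\qquad\text{for all }p,q,q'\in E.
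\end{equation}
By the triangle inequality, the same inequality then holds for any two vectors in the closed convex cone $P_p$ generated by $\Pi_pE$.

We first construct acute isometric embeddings, and then build a hypersurface around them.

For $y\in\R^d\setminus\{0\}$ put $k_y=e^{-|y|^2/2}$ and $h_y=1-k_y$. Define complex valued functions of $\xi\in\R^d$ by
\[
\ell_u(\xi)=i\,\xi\cdot u\quad(u\in\R^d),\qquad
w_y(\xi)=\frac{e^{i\xi\cdot y}-1-k_y\ell_y(\xi)}{h_y}.
\]
For a probability measure $\mu$ on $\R^d$ write $\ip fg_\mu=\operatorname{Re}\int f\bar g\,d\mu$. Let $\gamma$ be the standard Gaussian measure. The constant $\frac13$ comes from the following computation.

\begin{lem}\label{gauss}
For all $u,v\in\R^d$ and all nonzero $y,z\in\R^d$,
\[
\ip{\ell_u}{\ell_v}_\gamma=u\cdot v,\quad \ip{w_y}{\ell_u}_\gamma=0,\quad
\ip{w_y}{w_z}_\gamma\ge1,\quad \ip{w_y}{w_y}_\gamma\le3 .
\]
\end{lem}

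\begin{proof}
We have $\int e^{i\xi\cdot y}d\gamma=k_y$ and $\int\xi\sin(\xi\cdot y)\,d\gamma=k_y\,y$. The two equalities follow, and with $s=y\cdot z$ we get
\[
\ip{w_y}{w_z}_\gamma=1+\frac{k_yk_z\,(e^s-1-s)}{h_yh_z}\ge1 .
\]
Now let $y=z$, $k=k_y$ and $h=h_y$, so that $s=-2\log k$. The last claim is $1-k^2-sk^2\le2h^2$, or equivalently $h(3k-1)\le sk^2$. But $s\ge2h+h^2=h(3-k)$, and $k^2(3-k)-(3k-1)=(1-k)^3\ge0$.
\end{proof}

\begin{lem}\label{sample}
Given $d$ and $\delta>0$, there is a constant $C$ with the following property. For every $R\ge2$ there is a probability measure $\mu$, supported on at most $C\log R$ points, such that $|\ip fg_\mu-\ip fg_\gamma|\le\delta$ for all $f,g$ in
\[
\mathcal F_R=\{w_y:0<|y|\le R\}\cup\{\ell_u:|u|=1\}.
\]
\end{lem}

\begin{proof}
All constants here depend only on $d$ and $\delta$. By Taylor's formula for $|y|\le1$, and directly for $|y|\ge1$, every $f\in\mathcal F_R$ satisfies $|f(\xi)|\le C(1+|\xi|^2)$. So there is a ball $D$, independent of $R$, such that replacing $\gamma$ by its normalized restriction $\gamma_D$ changes all the inner products by at most $\delta/4$.

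Write $y=re$ with $|e|=1$. The numerator and denominator of $w_{re}(\xi)$ vanish to second order at $r=0$, and $h_{re}/r^2$ is smooth and positive. Thus $w_{re}(\xi)$ extends smoothly to $r=0$. For $\xi\in D$ and $r\le R$, its derivatives in $(r,e)$ are bounded by $CR$. It follows that $\mathcal F_R$ has a subset $\mathcal N$ with at most $R^{C}$ elements, so dense in the uniform norm on $D$ that passing to a nearest element of $\mathcal N$ changes each product $f\bar g$ by at most $\delta/4$ on $D$.

Let $\mu$ be the empirical measure of $N$ independent samples from $\gamma_D$. For $f,g\in\mathcal N$, Hoeffding's inequality shows that $|\ip fg_\mu-\ip fg_{\gamma_D}|>\delta/4$ has probability at most $2e^{-cN}$. For a suitable $N\le C\log R$, there is a positive probability that this happens for no pair.
\end{proof}

\begin{thm}\label{embed}
Let $M$ be a closed Riemannian manifold and $\arccos\frac13<\beta'<\pi/2$. For every $\lambda>0$, the manifold $\lambda M$ is isometric to a $\beta'$-acute submanifold $Z_\alpha$ with $\dim H\le C(M,\beta')\log(2+\lambda)$.
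\end{thm}

\begin{proof}
By \cite{Na} we may assume $M\subset\R^d$. Let $\Delta$ be its Euclidean diameter. By compactness there is $\Lambda\ge1$ with
\[
\dist(x'-x,T_xM)\le\Lambda|x'-x|^2\qquad(x,x'\in M).
\]
Fix $\delta\in(0,\frac12)$, to be chosen depending only on $\beta'$. Put
\[
s=\frac{8\Lambda}{\delta}\max\{1,\lambda^{-1}\},\qquad \sin\alpha=\frac1s,\qquad R=2+2s\lambda\Delta,
\]
and take $\mu$ from Lemma \ref{sample}. Let $H$ be the space $L^2(\mu;\mathbb C)$ with the real inner product $\ip\cdot\cdot_\mu$. Its dimension satisfies the stated bound.

The inner product $G(u,v)=\ip{\ell_u}{\ell_v}_\mu$ on $\R^d$ satisfies $|G(u,u)-1|\le\delta$ for unit $u$. Choose a linear map $A$ with $G(Au,Av)=u\cdot v$. Its singular values lie in $[\frac12,2]$. The submanifold $M'=s\lambda A(M)$ therefore has Euclidean diameter at most $R$, and
\begin{equation}\label{reach}
\dist(y,T_xM')\le\frac{8\Lambda}{s\lambda}|y|^2\le\delta|y|^2\qquad\text{whenever }x,\ x+y\in M'.
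\end{equation}

Define $\Phi:\R^d\to H$ by $\Phi(x)(\xi)=e^{i\xi\cdot x}$, and put $\Psi=(\cos\alpha,\sin\alpha\cdot\Phi)$. Then $|\Phi|=1$, and $\Phi$ pulls the metric of $H$ back to $G$. So $\Psi|_{M'}$ is an isometric immersion of $\lambda M$ into the unit sphere.

Fix $x\in M'$. Multiplication by $\Phi(-x)$ is an orthogonal map of $H$ that takes $\Phi(x+y)$ to $\Phi(y)$. We may thus translate $M'$ and assume $x=0$. Let $p=\Psi(0)$, and let $T=\{(0,\ell_t):t\in T_0M'\}$ be the tangent space at $p$. For $y\in M'\setminus\{0\}$, choose $t\in T_0M'$ closest to $y$. Then
\[
\nu_y:=\frac{\Pi_p\Psi(y)}{h_y\sin\alpha}=\frac{\Pi_p(\Psi(y)-p)}{h_y\sin\alpha}
=\Pi_p(0,w_y)+\frac{k_y}{h_y}\,\Pi_p(0,\ell_{y-t}).
\]
Since $k_y|y|^2\le2h_y$, the last term has norm at most $3\delta$ by \eqref{reach}. By Lemmas \ref{gauss} and \ref{sample} we have $|w_y|\le2$. The component of $(0,w_y)$ along $p$ has norm at most $2\sin\alpha\le2\delta$, and its component in $T$ has norm at most $\delta/\sqrt{1-\delta}\le2\delta$. Hence $|\nu_y-(0,w_y)|\le7\delta$. Using the two lemmas again,
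\[
\ip{\nu_y}{\nu_z}\ge1-60\delta,\qquad |\nu_y|^2\le3+60\delta
\]
for all $y,z\in M'\setminus\{0\}$.

Choose $\delta$ so that $(1-60\delta)/(3+60\delta)\ge\cos\beta'$. Then $\nu_y\ne0$, so $\Psi|_{M'}$ is injective, and \eqref{acute} holds with $\beta'$ for $Z=\Phi(M')$.
\end{proof}

The convex hull of an acute submanifold has narrow normal cones. To obtain a hypersurface we must also control distances within the boundaries of these cones. One extra dimension suffices.

\begin{lem}\label{thicken}
Let $E=Z_\alpha$ be $\beta'$-acute, where $1\le\dim Z\le\dim H-2$, and let $\beta>\beta'$. There is a convex hypersurface $X\supset E$ in the unit sphere of $\R\oplus H\oplus\R$ that is smooth away from $E$ and has $\theta_p\le\beta$ for all $p\in E$.
\end{lem}

\begin{proof}
Let $W=H\oplus\R e$, with $e$ a unit vector orthogonal to $H$, and let $Q\subset H$ be the convex hull of $Z$. For small $\varepsilon>0$ consider
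\[
f(w)=\dist(w,Q)-\varepsilon(1-|w|^2),\qquad w\in W .
\]
Its Hessian is at least $2\varepsilon$ in the sense of convex functions. By the theorem of Greene and Wu \cite{GW}, such a function can be approximated by smooth convex functions in the fine $C^0$ topology. So on the open unit ball there is a smooth convex $\tilde f$ with
\[
|\tilde f-f|\le\tfrac\varepsilon2(1-|w|^2).
\]
Extend $\tilde f$ continuously to the closed ball, and let $K_0=\{\tilde f\le0\}$.

This compact convex set contains $Q$ and meets the unit sphere exactly in $Z$. Since $\tilde f<0$ on $Q\setminus Z$, it has interior points, and $0$ is a regular value of $\tilde f$ in the open ball. Thus $\partial K_0\setminus Z$ is smooth. Let $K$ be the image of $K_0$ under the central projection
\[
w\mapsto\frac{(\cos\alpha,\ \sin\alpha\cdot w)}{|(\cos\alpha,\ \sin\alpha\cdot w)|},
\]
and put $X=\partial K$. This map preserves convexity and takes $Z$ to $E$.

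Fix $z\in Z$, with image $p\in E$. Every $w\in K_0$ satisfies
\[
\dist(w,Q)\le\tfrac32\varepsilon(1-|w|^2)\le3\varepsilon|w-z| .
\]
Hence $\dist(v,T_zQ)\le3\varepsilon|v|$ for all $v\in T_zK_0$. The differential of the central projection at $z$ has singular values $\sin\alpha$ and $\sin\alpha\cos\alpha$. Followed by the projection to the normal space of $E$, it takes $T_zQ$ into $P_p$. It follows that every ray of $C_p$ is within angle $\eta$ of a ray of $P_p$, where $\sin\eta=3\varepsilon/\cos\alpha$. As $P_p\perp e$, the unit vectors of $C_p$ lie within $\eta$ of the equator $e^\perp$, and they form a set of diameter at most $\beta'+2\eta$. We may assume $\beta'+4\eta<\pi/2$.

Let $x,y\in\partial C_p$ be unit vectors. The normal space has dimension at least three, so it has a three-dimensional subspace $V$ containing $x$, $y$ and $e$. If $V$ misses the interior of $C_p$, the short arc from $x$ to $y$ lies in $\partial C_p$, and its length is at most $\beta'+2\eta$.

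Otherwise $C_p$ meets the unit sphere of $V$ in a convex disc $D$, whose boundary lies in $\partial C_p$ and contains $x$ and $y$. The nearest point projection of $D$ to the great circle $e^\perp\cap V$ is an arc $I$ of length at most $\beta'+4\eta$. A great circle that meets $D$ passes within $\eta$ of $I$. So it either meets $I$ or passes within $\eta$ of one of its endpoints. For a given endpoint, the latter event has probability $\sin\eta$. By Crofton's formula, the perimeter of $D$ is at most $2(\beta'+4\eta)+4\pi\eta$. One of the two boundary arcs from $x$ to $y$ has at most half this length.

Thus $\theta_p\le\beta'+11\eta$ for every $p$, and it remains to take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $\beta\le\pi/2$. Choose $\beta'$ between $\arccos\frac13$ and $\beta$. Apply Theorem \ref{embed}, enlarge $H$ by two dimensions if necessary, and apply Lemma \ref{thicken}. By Lemma \ref{angle}, $E$ is extremal in the resulting hypersurface $X$, whose dimension is $n=\dim H$.

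It remains to prove uniqueness. Both $E$ and $X\setminus E$ are connected smooth submanifolds of the sphere, the second because $E$ has codimension at least two in $X$. Let $F\subset X$ be nonempty and extremal. Put $S=E$ if $F\subset E$, and $S=X\setminus E$ otherwise. It suffices to show that $S\subset F$, for then $F=E$ or $F=X$.

If not, $F\cap S$ has a boundary point in $S$. Take $q\in S\setminus F$ very close to it, and let $p\in F$ be closest to $q$ in $X$. Then $p\in S$. Extend the short geodesic of $S$ from $q$ to $p$ by its own length, to a point $p'$. Distances in $X$ lie between those in the sphere and those in $S$, and the ratio of the last two is close to $1$ at this scale. So the comparison angle of $q,p,p'$ at $p$ is close to $\pi$. By angle comparison, a minimal geodesic from $p$ to $p'$ makes an obtuse angle with every minimal geodesic from $p$ to $q$. This contradicts the extremality of $F$.
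\end{proof}

\begin{rem}\label{veronese}
Let $H$ be the space of traceless symmetric $3\times3$ matrices, and let $Z$ be the Veronese surface, the image of
\[
\Phi(x)=\sqrt{3/2}\,\big(xx^T-\tfrac13 I\big),\qquad x\in\Sph^2 .
\]
With $\sigma=\sin^2\alpha$, the surface $E=Z_\alpha$ is a projective plane of constant curvature $1/(3\sigma)$. Let $p,q,q'\in E$ correspond to $x,y,z\in\Sph^2$, and let $y',z'$ be the components of $y,z$ orthogonal to $x$. Using $\ip{\Phi(y)}{\Phi(z)}=\frac32(y\cdot z)^2-\frac12$, one finds
\[
\ip{\Pi_pq}{\Pi_pq'}=\tfrac32\sigma\Big(\big(1-\tfrac32\sigma\big)|y'|^2|z'|^2+(y'\cdot z')^2\Big).
\]
So for $\frac13<\sigma<\frac23$, the surface $E$ is $\beta'$-acute with $\cos\beta'=\frac{2-3\sigma}{4-3\sigma}$. By Lemmas \ref{thicken} and \ref{angle}, it is an extremal subset of codimension three in a convex hypersurface $X^5\subset\Sph^6$, and its curvature is less than $1$. As $\sigma\to\frac13$, we have $\beta'\to\arccos\frac13$.
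\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature below the critical angle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof of Theorem B has two steps. We determine the sign of the extrinsic term in the Gauss equation, and then show that the equation can be used at good points.

\begin{lem}\label{sign}
Let $C\subset\R^k$ be a closed convex cone that has interior points and contains no line. Let $\II:\R^2\times\R^2\to\R^k$ be symmetric and bilinear, with $\II(w,w)\in C$ for all $w$. Assume that either
\begin{enumerate}
\item any two rays of $C$ make an angle at most $\arccos\frac13$, or
\item $k=3$ and the disc $C\cap\Sph^2$ has perimeter at most $\pi$.
\end{enumerate}
Then $\Gamma(u,v):=\ip{\II(u,u)}{\II(v,v)}-|\II(u,v)|^2\ge0$ for all $u,v$.
\end{lem}

\begin{proof}
A change of basis multiplies $\Gamma$ by the square of its determinant, so it suffices to consider one basis.

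Suppose $\II(u,u)=0$ for some $u\ne0$. Then $\II(v,v)+2t\,\II(u,v)\in C$ for all $t\in\R$. As $C$ contains no line, $\II(u,v)=0$, and so $\Gamma=0$.

Otherwise, since some linear function is positive on $C\setminus\{0\}$, the norm of $\II(u,u)+\II(v,v)$ is at least a positive multiple of $|u|^2+|v|^2$. Choose a basis of determinant one that minimizes this norm, and put
\[
a=\tfrac12\big(\II(u,u)+\II(v,v)\big),\quad b=\tfrac12\big(\II(u,u)-\II(v,v)\big),\quad c=\II(u,v).
\]
The variations $(e^tu,e^{-t}v)$ and $(u+tv,v)$ show that $a\ne0$ is orthogonal to $b$ and $c$. Rotating the basis fixes $a$ and rotates the pair $(b,c)$, so we can also arrange $b\perp c$. We have
\[
\Gamma=|a|^2-|b|^2-|c|^2,\qquad a+b\cos t+c\sin t\in C\quad\text{for all }t .
\]

In case (1), the vectors $a\pm b$ give $|a|^2-|b|^2\ge\frac13(|a|^2+|b|^2)$, that is, $|b|^2\le\frac12|a|^2$. The same holds for $c$, and $\Gamma\ge0$.

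In case (2), let $g$ be a standard Gaussian vector in $\R^3$. The plane $g^\perp$ meets the ellipse $a+b\cos t+c\sin t$ whenever $\ip ag^2\le\ip bg^2+\ip cg^2$. By Crofton's formula, this event has probability at most $\frac12$. Thus
\[
\mathbb P\big(g_0^2\le r\,(s g_1^2+(1-s)g_2^2)\big)\le\tfrac12,\qquad r=\frac{|b|^2+|c|^2}{|a|^2},
\]
for some $s\in[0,1]$ and independent standard normal variables $g_0,g_1,g_2$.

The function $F(t)=\mathbb P(g_0^2\le t)$ is strictly increasing on $[0,\infty)$. It is also concave, since $F'(t)=(2\pi t)^{-1/2}e^{-t/2}$. If $r>1$, the probability above would therefore be strictly greater than
\[
\mathbb E\,F\big(sg_1^2+(1-s)g_2^2\big)\ge s\,\mathbb E\,F(g_1^2)+(1-s)\,\mathbb E\,F(g_2^2)=\tfrac12 .
\]
Hence $r\le1$, which means $\Gamma\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By continuity it suffices to prove that $\sec M\ge1$ at almost every point. Let $x_0\in M$ be good, with image $p\in E$ and tangent plane $L$. In case (1), assume also that $\theta_p\le\arccos\frac13$.

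Use normal coordinates at $x_0$ and at $p$, and identify $T_{x_0}M$ with $L$. By Lemma \ref{good}, the $L$-component $y(x)$ of $\iota$ has differential $\mathrm{id}+O(|x|)$ almost everywhere. So it is a bi-Lipschitz homeomorphism near $0$. Consequently, $E$ is near $p$ the graph of a Lipschitz map $\varphi$ from $L$ to $L^\perp$, and
\begin{equation}\label{jet}
\varphi(y)=\tfrac12\II(y,y)+o(|y|^2),\qquad d\varphi_y=\II(y,\cdot)+o(|y|)\quad\text{a.e.},
\end{equation}
where $\II$ is the $L^\perp$-component of $B$.

By convexity, $\exp_p^{-1}K\subset T_pK$. Hence $\varphi(y)\in C_p$, and so $\II(y,y)\in C_p$. Lemma \ref{angle} shows that Lemma \ref{sign} applies to the restriction of $\II$ to any plane. Indeed, when $m=n-2$ the normal space has dimension three, and $\partial C_p$ is a cone of total angle $2\theta_p\le\pi$.

Let $N\subset\Sph^{n+1}$ be the smooth submanifold given in these coordinates by the graph of $\frac12\II(y,y)$. By the Gauss equation and Lemma \ref{sign}, all its sectional curvatures at $p$ are at least $1$.

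The metric of the sphere in normal coordinates is smooth and Euclidean up to second order terms. So by \eqref{jet}, the metrics induced on $L$ by the two graphs differ by $o(|y|^2)$ almost everywhere. The resulting bi-Lipschitz map from a neighborhood of $x_0$ in $M$ to a neighborhood of $p$ in $N$ therefore changes distances in $B(x_0,r)$ by a factor $1+o(r^2)$.

Fix $\kappa<1$ and a plane $\sigma\subset T_{x_0}M$. Consider the three points $\exp_{x_0}(re_j)$, where $e_1,e_2,e_3\in\sigma$ are unit vectors at mutual angles $2\pi/3$. By the Taylor expansion of the metric of $M$, the sum of their three $\kappa$-comparison angles at $x_0$ is
\[
2\pi+c_0\big(\kappa-\sec_M(\sigma)\big)r^2+o(r^2),
\]
with a universal constant $c_0>0$. The corresponding sum in $N$ differs from this by $o(r^2)$. It is at most $2\pi$ for small $r$, because $\sec N\ge\kappa$ near $p$. Thus $\sec_M(\sigma)\ge\kappa$, and we let $\kappa\to1$.
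\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volume and dimension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The volume bound holds because a cone with acute angles has a large polar cone.

\begin{lem}\label{polar}
Let $C\subset\R^k$ be a closed convex cone with $\ip vw\ge0$ for all $v,w\in C$. Then its polar cone $C^\circ=\{z:\ip zv\le0\text{ for all }v\in C\}$ has standard Gaussian measure at least $4^{-k}$.
\end{lem}

\begin{proof}
Let $D$ be the unit ball and $A=C^\circ\cap D$. Every $x\in D$ is an orthogonal sum $z+v$ with $z\in C^\circ$ and $v\in C$, and $-v\in C^\circ$ by hypothesis. So $D\subset A-A$. The Rogers--Shephard inequality \cite{RS} gives
\[
\vol D\le\vol(A-A)\le\binom{2k}{k}\vol A\le4^k\vol A .
\]
The Gaussian measure of $C^\circ$ is $\vol A/\vol D$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\hat E\subset\hat K\subset\R^{n+2}$ be the cones over $E$ and $K$, and put $k=n+1-m$. The nearest point projection $P:\R^{n+2}\to\hat K$ is $1$-Lipschitz.

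At a good point $p\in E$ and for $r>0$, the tangent cone of $\hat K$ at $rp$ is $\R p\times L\times C_p$. Hence $P^{-1}(rp)=rp+C_p^\circ$, where the polar cone is taken in the $k$-dimensional normal space. By Lemmas \ref{angle} and \ref{polar}, the cone $C_p^\circ$ has Gaussian measure at least $4^{-k}$.

Let $\phi$ be the standard Gaussian density on $\R^{n+2}$. The set $\hat E$ is $(m+1)$-rectifiable, and $\mathcal H^m(E)=\vol M$. Apply the coarea formula \cite[3.2.22]{Fe} to $P:P^{-1}(\hat E)\to\hat E$, whose Jacobian is at most $1$. This gives
\begin{align*}
1&\ge\int_{\hat E}\int_{P^{-1}(y)}\phi\ d\mathcal H^k\,d\mathcal H^{m+1}(y)\\
&\ge4^{-k}\,\vol M\int_0^\infty(2\pi)^{-(m+1)/2}e^{-r^2/2}r^m\,dr
=4^{-k}\,\frac{\vol M}{\vol\Sph^m}.
\end{align*}
This is the volume bound. Applied to $\lambda M$, it gives $n\ge m\log_4\lambda-C(M)$.

The upper bound for $n$ follows from Theorem \ref{embed}, since the hypersurface constructed in the proof of Theorem A has dimension $\dim H$.
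\end{proof}

\begin{rem}
Enlarging $H$ does not affect acuteness. Hence for each closed $M$ there is $c>0$ such that $e^{cn}M$ is extremal in a convex hypersurface of dimension $n$, for all large $n$. At the other end, Theorem C realizes all $\lambda M$ with $\lambda\le1$ in one dimension. Taking $M$ hyperbolic, we obtain Alexandrov spheres of a fixed dimension, with $\curv\ge1$, whose only proper extremal subsets have arbitrarily negative constant curvature.
\end{rem}

\end{document}
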